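\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\TV}{{\rm TV}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Limit theorems for renewal shot noise processes\\ with arbitrary responses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give necessary and sufficient conditions for weak convergence of the finite-dimensional distributions of renewal shot noise processes, under any centering and any normalization that makes single shots negligible. The steps have a finite mean, and the response may be random and depend on the step. If the step law is lattice or spread out, nothing else is assumed. For other step laws we bound the variation of the response. The process is shown to be asymptotically equal in law to a Poisson shot noise with a corrected response, where the correction solves a nonlinear renewal equation. For nonrandom monotone responses the criterion is explicit. Consequences include an analogue of Kolmogorov's uniform limit theorem, limit theorems at the critical index of regular variation, an exact criterion for convergence without normalization, and a solution of the central limit problem for time-dependent additive functionals of ergodic countable Markov chains.
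\end{abstract}

\section{Introduction}

Consider a pair $(\xi,H)$, where $\xi$ is a positive random variable with law $F$ and mean $\mu$, and $H=(H(t))_{t\in\mr}$ is a jointly measurable real process vanishing for $t<0$. The two may depend on each other in any way. Given independent copies $(\xi_k,H_k)_{k\in\mn}$, put
$$S_0:=0,\qquad S_k:=\xi_1+\ldots+\xi_k,\qquad U:=\sum_{k\geq0}\mmp\{S_k\in\cdot\},$$
and
$$X(t):=\sum_{k\geq0}H_{k+1}(t-S_k),\qquad t\geq 0.$$
This is the renewal shot noise process with response $H$, also known as a random process with immigration. A nonrandom response will be denoted by $h$.

For Poisson input the limit problem was solved by Lane \cite{Lane}, who found necessary and sufficient conditions for convergence to any infinitely divisible law. A general renewal process offers no formula for the characteristic function, and the theory has developed case by case. Iksanov \cite{Iks} proved functional limit theorems for increasing regularly varying $h$ and steps attracted to a stable law. Decreasing $h$ were treated in \cite{IMM}, the index $-1/2$ in \cite{IKM}, and random responses with regularly varying covariance in \cite{IMM1}. Convergence to stationarity is the subject of \cite{IMM2,Mar}. Other input processes are considered in \cite{DI,IR}, and \cite{Book} surveys the area. These papers give sufficient conditions, and they leave three questions open.
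\begin{itemize}
\item What happens when $H$ depends on $\xi$ and both contribute to the fluctuations of $X$? See Section 1.2 in \cite{IMM1}.
\item What is the exact condition for convergence without normalization? See Remark 2.5 in \cite{IMM}.
\item What are the limits when the normalization varies slowly? See Remark 2.8 in \cite{IMM}. The answer in \cite{IKM} needs $\me\xi^r<\infty$ for some $r>2$.
\end{itemize}
We prove a counterpart of Lane's theorem for renewal input with $\mu<\infty$, and then apply it to these questions.

To treat all normalizations and time scales at once, we work with arrays. An {\it array} is a sequence of jointly measurable $\mr^d$-valued processes $f_n=(f_n(s))_{s\geq0}$, defined on the same probability space as $\xi$, such that $f_n(s)=0$ for $s$ larger than some nonrandom $t_n$. With $(\xi_k,f_{n,k})_{k\in\mn}$ being independent copies of $(\xi,f_n)$, set
$$Y(f_n):=\sum_{k\geq0}f_{n,k+1}(S_k).$$
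For arbitrary times $t_{n,1},\ldots,t_{n,d}$ and $a_n>0$, the choice $f_n(s)=a_n^{-1}(H(t_{n,i}-s))_{i\leq d}$ gives $Y(f_n)=a_n^{-1}(X(t_{n,i}))_{i\leq d}$. As in the classical theory of sums, the array is called {\it infinitesimal} if
$$\lim_{n\to\infty}\sup_s\me(|f_n(s)|\wedge1)=0 .$$
Write $\TV$ for the total variation of a function on $[0,\infty)$. We distinguish three cases.

\smallskip
\noindent (A1) $\xi$ is integer-valued with span $1$. In this case $s$ ranges over $\mn_0$ and $\dd s$ denotes counting measure. Other lattice laws reduce to this one by scaling.

\noindent (A2) $F$ is spread out, that is, some convolution power of $F$ has a nonzero absolutely continuous component.

\noindent (A3) $F$ is arbitrary and $\me\,\TV(f_n)\to0$ (outer expectation suffices).

\smallskip
\noindent For instance, (A3) holds if $H$ is monotone on $[0,\infty)$ and $\me|H(0)|+\max_i\me|H(t_{n,i})|=o(a_n)$.

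Let $\tau(x):=\arctan x$, applied to vectors coordinatewise. Call an array $(g_n)$ {\it balanced} if it is infinitesimal,
$$\lim_{n\to\infty}\int_0^\infty|\me\tau(g_n(s))|\,\dd s=0,$$
and, in case (A3), $\me\,\TV(g_n)\to0$. A {\it centering} for $(f_n)$ is a sequence of nonrandom bounded measurable functions $m_n$ with bounded supports such that the array
\begin{equation}\label{g}
g_n(s):=f_n(s)+m_n(s+\xi)-m_n(s)
\end{equation}
is balanced. By telescoping, $Y(f_n)=m_n(0)+Y(g_n)$. Let $(T_k)$ be the atoms of an independent Poisson random measure with intensity $\mu^{-1}\dd s$. The Poisson shot noise $\Pi(g_n):=\sum_kg_{n,k}(T_k)$ has the compound Poisson law with L\'evy measure
$$\nu_n:=\mu^{-1}\int_0^\infty\mmp\{g_n(s)\in\cdot\}\,\dd s\quad\text{on }\mr^d\setminus\{0\}.$$
Put $D_n:=\int(|x|^2\wedge1)\nu_n(\dd x)$. Finally, $\pi$ denotes the Prokhorov distance between laws, and $Q(Z):=\sup_x\mmp\{|Z-x|\leq1\}$ is the concentration function.

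\begin{thm}\label{main}
Let $\mu<\infty$, let $(f_n)$ be infinitesimal, and let one of (A1)--(A3) hold. Then a centering exists. In cases (A1) and (A2) one may take for $m_n$, when $n$ is large, the unique bounded measurable function with bounded support which solves
\begin{equation}\label{eq}
\me\,\tau\big(f_n(s)+m_n(s+\xi)-m_n(s)\big)=0,\qquad s\geq0.
\end{equation}
For every centering the following assertions hold.

\noindent (a) If $(D_n)$ is bounded, then $\pi\big(Y(f_n),\,m_n(0)+\Pi(g_n)\big)\to0$.

\noindent (b) If $D_n\to\infty$, then $Q(Y(f_n))\to0$ and $Q(\Pi(g_n))\to0$.

\noindent (c) Let $b_n\in\mr^d$. Then $Y(f_n)-b_n$ converges in distribution if and only if there are a L\'evy measure $\nu$, a nonnegative definite matrix $\Sigma$ and $c\in\mr^d$ such that
\begin{itemize}
\item[\rm(C1)] $\int\phi\,\dd\nu_n\to\int\phi\,\dd\nu$ for every bounded continuous $\phi$ vanishing near $0$;
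\item[\rm(C2)] $\int\tau\tau^\top\dd\nu_n\to\Sigma+\int\tau\tau^\top\dd\nu$;
\item[\rm(C3)] $m_n(0)-b_n\to c$.
\end{itemize}
The limit is then infinitely divisible with characteristic function
\begin{equation}\label{LK}
z\mapsto\exp\Big\{{\rm i}z\cdot c-\tfrac12z^\top\Sigma z+\int\big(e^{{\rm i}z\cdot x}-1-{\rm i}z\cdot\tau(x)\big)\nu(\dd x)\Big\}.
\end{equation}
\end{thm}

With the identity in place of $\tau$, equation \eqref{eq} would be the ordinary renewal equation for the mean. The bounded function $\tau$ removes the need for moments. It also prevents rare large values of the response from distorting the centering, which is why the conditions are necessary.

For nonrandom monotone responses, the setting of \cite{Iks,IKM,IMM}, the centering is explicit. Define $\Lambda:\mr\to\mr$ by
$$\me\,\tau(v-\Lambda(v)\xi)=0,$$
and apply it to vectors coordinatewise.

\begin{thm}\label{mono}
Let $\xi$ have any nondegenerate law with $\mu<\infty$. Let $(f_n)$ be a nonrandom array with $\sup_s|f_n(s)|\to0$. Suppose that, for each coordinate of $f_n$, the half-line splits into at most $K$ intervals of monotonicity, where $K$ is fixed. Then part (c) of Theorem \ref{main} holds with $\nu_n$ and $m_n(0)$ replaced by
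$$\widehat\nu_n:=\mu^{-1}\int_0^\infty\mmp\{(1-\xi/\mu)f_n(s)\in\cdot\}\,\dd s\qquad\text{and}\qquad\int_0^\infty\Lambda(f_n(s))\,\dd s.$$
Moreover, $Q(Y(f_n))\to0$ if $\int_0^\infty\me(|\xi f_n(s)|^2\wedge1)\,\dd s\to\infty$.
\end{thm}

\begin{rem}
The hypotheses of Theorem \ref{main} cannot be dropped. Suppose first that $\mu=\infty$, and let $\eta$ be any random variable independent of $\xi$. The distance from $n$ to the last preceding renewal tends to infinity in probability. Hence, if $L_n\to\infty$ slowly, the infinitesimal array $f_n(s)=\eta1_{\{s\leq n-L_n,\,s+\xi>n\}}$ has $Y(f_n)\to\eta$ in distribution. So every law occurs as a limit.

Suppose next that $\mu<\infty$ and that $F$ is neither lattice nor spread out. Then $U$ is carried by a Lebesgue null set $A$. For an independent random sign $\eta$, take $f_n(s)=n^{-1/2}\eta1_{A\cap[0,n]}(s)$. Then $m_n=0$ solves \eqref{eq} and $\Pi(f_n)=0$, whereas $Y(f_n)$ has a nondegenerate normal limit. Some regularity such as (A3) is therefore needed for these laws.
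\end{rem}

\begin{rem}
Our results concern finite-dimensional distributions and steps of finite mean. We do not study tightness in the Skorohod space. In particular, the functional conjecture (A5) of \cite{Iks} is not addressed.
\end{rem}

Several ingredients of the proof are classical. Adding a coboundary to produce a martingale is Gordin's method \cite{Gor}, which was used for stable limits in \cite{JKO}. Centering by means of the arctangent goes back to Doob \cite{Doob}, and our comparison with the Poisson sum is a blockwise form of Lindeberg's replacement argument. Bradley and Jurek \cite{BJ} showed that limits of infinitesimal normalized sums of strongly mixing sequences are selfdecomposable, without a criterion for convergence. Gaussian limits for inhomogeneous Markov chains under quantitative mixing or ellipticity are studied in \cite{DS,Pel}, where \cite{DS} also works modulo coboundaries. To our knowledge, the use of equation \eqref{eq} and the resulting necessary and sufficient conditions are new.

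We construct the centering in Section \ref{cent} and list properties of the Poisson sums in Section \ref{prop}. Theorems \ref{main} and \ref{mono} are proved in Sections \ref{pr1} and \ref{pr2}. Section \ref{cons} draws consequences. Section \ref{ext} extends the results to limits without normalization and to regenerative sequences. The renewal estimates that we use are proved in the Appendix.

\section{Defining the centering via a nonlinear renewal equation}\label{cent}

From now on $\mu<\infty$. We write $\|\cdot\|$ for the supremum norm of a function and for the total variation norm of a measure. Let $\mathcal B$ be the set of bounded measurable functions on $[0,\infty)$ with bounded support. For $r\in\mathcal B$ and a measure $V$ on $[0,\infty)$ put $Vr(s):=\int r(s+y)V(\dd y)$. Thus $Ur(s)=\me\sum_{k\geq0}r(s+S_k)$ and
\begin{equation}\label{ren}
r(s)=Ur(s)-\me\,Ur(s+\xi).
\end{equation}
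Since $\tau$ acts coordinatewise, we take $d=1$ in this section.

In case (A3) we use an auxiliary step $\xi':=\xi+\theta1_{\{\xi>l\}}$, where $l>0$ satisfies $\mmp\{\xi>l\}>0$ and $\theta$ is independent and uniform on $[-l,l]$. It is positive and spread out, with mean $\mu$. Let $V$ be the finite signed measure provided by Lemma \ref{dec}, for $\xi$ in cases (A1) and (A2) and for $\xi'$ in case (A3). Put $C_0:=2\|V\|$. There is $\varepsilon_0\in(0,1/2)$ such that
\begin{equation}\label{small}
C_0\,\me\Big[(1+\xi)\Big(1\wedge\big(\zeta+4C_0\varepsilon_0(1+\xi)\big)\Big)\Big]\leq\frac12
\end{equation}
for every random variable $\zeta\geq0$ with $\me(\zeta\wedge1)\leq\varepsilon_0$. To see this, split the expectation at a large level of $\xi$ and use $\mu<\infty$. Also, $0\leq1-\tau'(x)\leq|x|\wedge1$, so that
\begin{equation}\label{lip}
\big|(\tau(z+x)-x)-(\tau(z+x')-x')\big|\leq|x-x'|\,\big(1\wedge(|z|+|x|\vee|x'|)\big).
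\end{equation}

\begin{lemma}\label{fix}
Assume (A1) or (A2). Let $f(s)=0$ for $s>t$ and $\varepsilon:=\sup_s\me(|f(s)|\wedge1)\leq\varepsilon_0$. Then equation \eqref{eq} for $f$ has exactly one solution $m\in\mathcal B$. It has the form $m=Ur$, where $r$ vanishes on $(t,\infty)$ and $\|r\|\leq4\varepsilon$. Moreover,
$$|m(s+\xi)-m(s)|\leq4C_0\varepsilon(1+\xi).$$
\end{lemma}
\begin{proof}
For $r\in\mathcal B$ vanishing on $(t,\infty)$ put $\Delta r(s):=Ur(s+\xi)-Ur(s)$ and
\begin{equation}\label{Phi}
\Phi r(s):=\me\big[\tau(f(s)+\Delta r(s))-\Delta r(s)\big].
\end{equation}
Then $\Phi r$ also vanishes on $(t,\infty)$. By \eqref{ren}, $\me\Delta r=-r$, so $\Phi r=r$ means that $Ur$ solves \eqref{eq}. Lemma \ref{dec} gives $|\Delta r(s)|\leq C_0(1+\xi)\|r\|$. By \eqref{lip}, and by \eqref{small} with $\zeta=|f(s)|$, we have $\|\Phi r-\Phi r'\|\leq\|r-r'\|/2$ on the ball $\|r\|\leq4\varepsilon$. Since $\|\Phi0\|\leq2\varepsilon$, the map $\Phi$ is a contraction of this ball and has a fixed point.

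Let $u$ be the difference of two solutions in $\mathcal B$. By the mean value theorem, $\me[w(s)(u(s+\xi)-u(s))]=0$ with random weights $w(s)\in(0,1]$. We have $w_0:=\inf_s\me w(s)>0$, because the solutions are bounded and $\mmp\{|f(s)|\leq1\}\geq1/2$. Hence $w_0|u(s)|\leq\me|u(s+\xi)|$. Choose $\beta$ with $\me e^{-\beta\xi}<w_0$. Multiplying by $e^{\beta s}$ and taking suprema gives $u=0$.
\end{proof}

\begin{lemma}\label{fix2}
Let $F$ be arbitrary. Let $f(s)=0$ for $s>t$ and $\varepsilon:=\me\,\TV(f)\leq\varepsilon_0$. There is $m\in\mathcal B$ such that $g(s):=f(s)+m(s+\xi)-m(s)$ satisfies
$$\me\,\TV(g)+\int_0^\infty|\me\tau(g(s))|\,\dd s\leq C\varepsilon,$$
where $C$ depends only on $F$.
\end{lemma}
\begin{proof}
Put $m_r(s):=\int_s^\infty Vr(y)\,\dd y$ and $\Delta r(s):=m_r(s+\xi)-m_r(s)=-\int_0^\xi Vr(s+y)\,\dd y$. Then
$$\|\Delta r\|\leq C_0\xi\|r\|,\qquad\TV(\Delta r)\leq C_0\xi\,\TV(r).$$
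Define $\Phi$ by \eqref{Phi} on the set of $r$ which vanish on $(t,\infty)$ and satisfy $\TV(r)\leq4\varepsilon$. This set is complete in the supremum norm. Note that $\|r\|\leq\TV(r)$ and $\|f\|\leq\TV(f)$. By \eqref{lip}, and by \eqref{small} with $\zeta=\TV(f)$,
$$\|\Phi r-\Phi r'\|\leq\|r-r'\|/2,\qquad\TV(\Phi r)\leq\varepsilon+\TV(r)/2.$$
So $\Phi$ has a fixed point $r$. With $m:=m_r$ we obtain $\me\,\TV(g)\leq C\varepsilon$ and $\me\tau(g(s))=r(s)+\me\Delta r(s)$.

By Lemma \ref{dec}, the renewal measure $U'$ of $\xi'$ satisfies $U'r=Vr+m$. Formula \eqref{ren} for $\xi'$ therefore gives
$$\me\tau(g(s))=\me\big[Vr(s)-Vr(s+\xi')\big]+\me\big[m(s+\xi)-m(s+\xi')\big].$$
The first term has $L^1(\dd s)$-norm at most $\mu\TV(Vr)$. Since $\me\theta=0$, the second term equals
$$\me\Big[1_{\{\xi>l\}}\int_0^\theta\big(Vr(s+\xi+y)-Vr(s+\xi)\big)\dd y\Big],$$
and its norm is at most $l^2\TV(Vr)$. Finally, $\TV(Vr)\leq4C_0\varepsilon$.
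\end{proof}

Lemmas \ref{fix} and \ref{fix2} prove the assertions of Theorem \ref{main} about the existence of a centering and about equation \eqref{eq}.

\section{Properties of the Poisson sums in Theorem \ref{main}}\label{prop}

In this section and the next, $C$ and the constants in $O(\cdot)$ depend only on $d$ and $F$, unless stated otherwise.

\smallskip
\noindent (P1) {\it $Q(\Pi(g_n))\leq CD_n^{-1/2}$.}

For $d=1$ this is the concentration inequality of Le Cam and Esseen for infinitely divisible laws; see Chapter III of \cite{Pet}. In general, apply it to a coordinate with $\int(x_i^2\wedge1)\nu_n(\dd x)\geq D_n/d$.

\smallskip
\noindent (P2) {\it If $(g_n)$ is balanced, then $m_n(0)+\Pi(g_n)-b_n$ converges in distribution if and only if (C1)--(C3) hold, and the limit is given by \eqref{LK}.}

Since $\int\tau\,\dd\nu_n\to0$, this is the classical criterion for convergence of infinitely divisible laws; see Theorem VII.2.9 in \cite{JS}. The function $\tau$ can serve as the truncation function because it is bounded and continuous, and $\tau(x)=x+O(|x|^3)$. It suffices to check (C1) for Lipschitz functions which vanish near $0$ and are constant outside a compact set.

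\smallskip
Let $\mathcal C$ be the class of functions $\phi:\mr^d\to\mr$ which are bounded by $1$ together with their partial derivatives of orders up to three. For a member $g$ of an array put
$$\psi(s):=\me(|g(s)|^2\wedge1)+|\me\tau(g(s))|,\qquad L_s\phi(x):=\me\phi(x+g(s))-\phi(x).$$
By Taylor's formula, $\phi(x+y)-\phi(x)-\nabla\phi(x)\cdot\tau(y)=O(|y|^2\wedge1)$. The same holds for the first derivatives of $\phi$. Hence, for $\phi\in\mathcal C$,
\begin{equation}\label{L}
|L_s\phi(x)|\leq C\psi(s),\qquad|L_s\phi(x+z)-L_s\phi(x)|\leq C\psi(s)(|z|\wedge1).
\end{equation}

\noindent (P3) {\it If $I$ is an interval with $\int_I\psi(s)\,\dd s\leq\delta\leq1$, then, uniformly in $\phi\in\mathcal C$ and $x\in\mr^d$,}
$$\me\phi(x+\Pi(g1_I))=\phi(x)+\mu^{-1}\int_IL_s\phi(x)\,\dd s+O(\delta^{3/2}).$$

Indeed, $\Pi(g1_I)$ has the law of $P(1)$, where $P$ is the compound Poisson process with generator $\mathcal A\phi:=\mu^{-1}\int_IL_s\phi\,\dd s$. Thus
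$$\me\phi(x+P(v))-\phi(x)=\int_0^v\me\mathcal A\phi(x+P(u))\,\dd u.$$
Taking $x=0$ and a multiple of $|z|^2/(1+|z|^2)$ for $\phi(z)$, we find $\me(|P(v)|^2\wedge1)=O(\delta)$ for $v\leq1$. The second bound in \eqref{L} then gives $\me\mathcal A\phi(x+P(u))=\mathcal A\phi(x)+O(\delta^{3/2})$, as required.

\section{Proof of Theorem \ref{main}}\label{pr1}

Since $Y(f_n)=m_n(0)+Y(g_n)$, we only have to study the balanced array $(g_n)$. The corresponding functions $\psi_n$ satisfy $\|\psi_n\|\to0$ and $\int\psi_n=\mu D_n+o(1)$. Let $\mathcal F_k$ be generated by the first $k$ pairs $(\xi_j,g_{n,j})$. For $b\geq0$ put
$$\kappa(b):=\inf\{k\geq0:S_k\geq b\},\qquad\gamma(b):=S_{\kappa(b)}-b.$$

{\sc Proof of} (a). Here the constants may also depend on $\sup_n\int\psi_n$.

\smallskip
\noindent {\sc Step 1}. Let $w$ be either $1_I\psi_n$ or $s\mapsto1_I(s)L_s\phi(x)$, where $I$ is an interval, $\phi\in\mathcal C$ and $x\in\mr^d$. By \eqref{L}, $\int|w|\leq C$ and $\|w\|\leq C\|\psi_n\|$. In case (A3) we also have $\TV(w)\leq C\,\me\,\TV(g_n)$. By Lemma \ref{key} there are numbers $\rho_n\to0$, not depending on $I$, $\phi$ or $x$, such that
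\begin{equation}\label{krt}
\sup_{y\geq0}\Big|Uw(y)-\mu^{-1}\int_y^\infty w(s)\,\dd s\Big|\leq\rho_n.
\end{equation}

\noindent {\sc Step 2}. Fix $\delta\in(0,1)$ and take $n$ so large that $\rho_n\leq\delta$. Let $I$ be an interval with left endpoint $e$ and $\int_I\psi_n\leq\delta$. For $y\geq e$ put
$$W_k:=\sum_{j<k}1_I(y+S_j)\,g_{n,j+1}(y+S_j),\qquad W:=\lim_{k\to\infty}W_k.$$
We claim that, uniformly in $\phi\in\mathcal C$ and $x\in\mr^d$,
\begin{equation}\label{block}
\me\phi(x+W)=\phi(x)+\mu^{-1}\int_IL_s\phi(x)\,\dd s+O\big(\delta^{3/2}+\rho_n+(y-e)\|\psi_n\|\wedge\delta\big),
\end{equation}
where the last summand is the minimum of $(y-e)\|\psi_n\|$ and $\delta$.

Let $A:=\sum_{k\geq0}(1_I\psi_n)(y+S_k)$. By \eqref{krt}, $\|U(1_I\psi_n)\|\leq C\delta$. Together with the Markov property this gives
$$\me A\leq C\delta,\qquad\me A^2\leq2\|U(1_I\psi_n)\|^2\leq C\delta^2.$$
Split each summand of $W_k$ according to
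$$g_n(s)=\big(\tau(g_n(s))-\me\tau(g_n(s))\big)+\big(g_n(s)-\tau(g_n(s))\big)+\me\tau(g_n(s)).$$
The first parts add up to a martingale $M_k$, and $\me\max_k|M_k|^2\leq C\me A$ by Doob's inequality. Let $R_k:=W_k-M_k$. Since $|z-\tau(z)|\wedge1\leq|z|^2\wedge1$, we have $\me(\max_k|R_k|\wedge1)\leq C\me A$. Hence $W^\ast:=\max_k|W_k|\wedge1$ satisfies $\me(W^\ast)^2\leq C\delta$.

Conditioning the $k$th increment of $\phi(x+W_k)$ on $\mathcal F_k$ yields
$$\me\phi(x+W)-\phi(x)=\me\sum_{k\geq0}1_I(y+S_k)\,L_{y+S_k}\phi(x+W_k).$$
By \eqref{L}, replacing $x+W_k$ with $x$ on the right costs at most $C\me(AW^\ast)\leq C\delta^{3/2}$. What remains is $Uw(y)$ for $w(s)=1_I(s)L_s\phi(x)$. Now \eqref{block} follows from \eqref{krt}, because the integral of $|w|$ over $[e,y)$ is at most $C\min((y-e)\|\psi_n\|,\delta)$.

\smallskip
\noindent {\sc Step 3}. For large $n$, split $[0,\infty)$ into consecutive intervals $I_1,\ldots,I_J$ with left endpoints $e_j\in I_j$, such that $\int_{I_j}\psi_n\leq\delta$ and $J\leq C/\delta$. This is possible since $\|\psi_n\|\to0$. Put $Z_j:=Y(g_n1_{I_j})$. Let $\Pi_j$ be independent copies of $\Pi(g_n1_{I_j})$, which are also independent of the $Z_i$. Then $\sum_jZ_j=Y(g_n)$, and $\sum_j\Pi_j$ has the law of $\Pi(g_n)$.

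For $\phi\in\mathcal C$, the functions $\phi_j(x):=\me\phi(x+\Pi_{j+1}+\ldots+\Pi_J)$ belong to $\mathcal C$. With $Z_{<j}:=Z_1+\ldots+Z_{j-1}$,
$$\me\phi(Y(g_n))-\me\phi(\Pi(g_n))=\sum_{j=1}^J\big(\me\phi_j(Z_{<j}+Z_j)-\me\phi_j(Z_{<j}+\Pi_j)\big).$$
The variable $Z_{<j}$ is $\mathcal F_{\kappa(e_j)}$-measurable. Given this $\sigma$-field, $Z_j$ has the law of $W$ from Step 2, with $I=I_j$ and $y=e_j+\gamma(e_j)$. By \eqref{block} and (P3), the $j$th summand is
$$O\big(\delta^{3/2}+\rho_n+\me\min(\gamma(e_j)\|\psi_n\|,\delta)\big).$$
The last expectation tends to $0$ uniformly in $j$, because the overshoots are tight (Lemma \ref{over}). Therefore
$$\limsup_{n\to\infty}\sup_{\phi\in\mathcal C}\big|\me\phi(Y(g_n))-\me\phi(\Pi(g_n))\big|\leq C\delta^{1/2},$$
and the left-hand side is $0$ since $\delta$ is arbitrary.

Let $B$ be a Borel set and $B^\varepsilon$ its $\varepsilon$-neighbourhood. Mollification gives a function $\phi$ with $1_B\leq\phi\leq1_{B^\varepsilon}$ and $c\phi\in\mathcal C$, where $c>0$ depends only on $\varepsilon$ and $d$. Hence $\pi(Y(g_n),\Pi(g_n))\to0$.

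\smallskip
{\sc Proof of} (b). The assertion about $\Pi(g_n)$ is (P1). Fix $R\geq1$ and $L>0$. For large $n$ there is $e_n$ such that
$$R\leq\mu^{-1}\int_{[e_n,\infty)}\me(|g_n(s)|^2\wedge1)\,\dd s\leq R+1.$$
Put $g_n^y(s):=g_n(e_n+y+s)$. For any sequence $y_n\in[0,L]$, the array $(g_n^{y_n})$ is balanced, and its analogue of $D_n$ lies between $R-o(1)$ and $R+1$. Part (a) and (P1) give
$$\limsup_{n\to\infty}\sup_{y\leq L}Q(Y(g_n^y))\leq CR^{-1/2},$$
where $C$ depends only on $d$. Given $\mathcal F_{\kappa(e_n)}$, the variable $Y(g_n)$ is a constant plus a copy of $Y(g_n^y)$ with $y=\gamma(e_n)$. Consequently,
$$\limsup_{n\to\infty}Q(Y(g_n))\leq CR^{-1/2}+\sup_b\mmp\{\gamma(b)>L\}.$$
Let $R,L\to\infty$ and use Lemma \ref{over}.

\smallskip
{\sc Proof of} (c). Suppose that one of $Y(f_n)-b_n$ and $m_n(0)+\Pi(g_n)-b_n$ converges in distribution. Part (b), applied along subsequences, shows that $(D_n)$ is bounded. By (a), the other sequence has the same limit. An appeal to (P2) finishes the proof. \qed

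\section{Proof of Theorem \ref{mono}}\label{pr2}

The function $\lambda\mapsto\me\tau(v-\lambda\xi)$ is continuous and strictly decreasing, and it takes both signs. So $\Lambda$ is well defined and increasing, with $\Lambda(0)=0$. The implicit function theorem gives $\Lambda(v)\sim v/\mu$ as $v\to0$. Put $\lambda_n:=\Lambda(f_n)$ and $m_n(s):=\int_s^\infty\lambda_n(y)\,\dd y$. We compare three arrays:
$$g_n(s)=f_n(s)-\int_s^{s+\xi}\lambda_n(y)\,\dd y,\qquad\widetilde g_n:=f_n-\xi\lambda_n,\qquad\widehat g_n:=(1-\xi/\mu)f_n.$$
Their L\'evy measures are $\nu_n$, $\widetilde\nu_n$ and $\widehat\nu_n$. Define $\widetilde D_n$ and $\widehat D_n$ accordingly.

\smallskip
\noindent {\sc Step 1}. We show that $(m_n)$ is a centering in case (A3). The coordinates of $f_n$ and $\lambda_n$ are piecewise monotone and uniformly small. Hence $\TV(f_n)\to0$ and
$$\me\,\TV(g_n)\leq\TV(f_n)+\mu\TV(\lambda_n)\to0.$$
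Since $\me\tau(\widetilde g_n(s))=0$, it remains to prove that
\begin{equation}\label{cmp}
\int_0^\infty\me\big|\tau(g_n(s))-\tau(\widetilde g_n(s))\big|\,\dd s\to0.
\end{equation}
We may take $d=1$ and $\|f_n\|\leq1$. For $|v|\leq1$ we have $\tau'(v-z)\leq3\tau'(z)$. The mean of $\lambda_n$ over $[s,s+\xi]$ lies between its infimum and its supremum there. So $|\tau(g_n(s))-\tau(\widetilde g_n(s))|$ is at most three times the variation of $y\mapsto\tau(\xi\lambda_n(y))$ on $[s,s+\xi]$. Integrating over $s$, we bound the left-hand side of \eqref{cmp} by
$$3\,\me\big[\xi\,\TV(\tau(\xi\lambda_n))\big]\leq12K\,\me\big[\xi\,\tau(\xi\|\lambda_n\|)\big].$$
This tends to $0$ by dominated convergence.

\smallskip
\noindent {\sc Step 2}. Let $\mathcal T$ consist of the entries of $\tau\tau^\top$ and of the Lipschitz functions which vanish near $0$ and are constant outside a compact set. Every $\phi\in\mathcal T$ satisfies
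\begin{equation}\label{test}
|\phi(x)-\phi(y)|\leq C_\phi\min\big\{|\tau(x)-\tau(y)|,\ |x-y|(|x|+|y|)\big\},
\end{equation}
and so does $|x|^2\wedge1$. By \eqref{cmp}, $D_n-\widetilde D_n\to0$ and $\int\phi\,\dd\nu_n-\int\phi\,\dd\widetilde\nu_n\to0$ for $\phi\in\mathcal T$.

\smallskip
\noindent {\sc Step 3}. Put $\zeta_n(s):=(1+\xi)|f_n(s)|$ and $E_n:=\int_0^\infty\me(\zeta_n(s)^2\wedge1)\,\dd s$. In each coordinate we have $|\lambda_n-f_n/\mu|\leq\eta_n|f_n|$ with $\eta_n\to0$. In particular, $|\widetilde g_n|+|\widehat g_n|\leq C\zeta_n$.

As $\xi$ is nondegenerate, the event $B:=\{|\xi/\mu-1|\geq c\}$ has positive probability for some $c\in(0,1)$. On $B$, for large $n$, both $|\widetilde g_n|$ and $|\widehat g_n|$ are at least a fixed positive multiple of $\zeta_n$. Off $B$ we have $\xi\leq2\mu$, so the contribution of $B^c$ to $E_n$ is at most a fixed multiple of the contribution of $B$. Thus $\widetilde D_n$, $\widehat D_n$ and $E_n$ are of the same order. The last assertion of the theorem now follows from Theorem \ref{main}(b).

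Next, for $\phi\in\mathcal T$ and large $n$,
$$|\phi(\widetilde g_n(s))-\phi(\widehat g_n(s))|\leq C\eta_n(\zeta_n(s)^2\wedge1).$$
If $\zeta_n(s)\leq1$, this follows from the second bound in \eqref{test}. If $\zeta_n(s)>1$, then $\xi\geq2\mu$, and each coordinate of $\widetilde g_n(s)$ equals that of $\widehat g_n(s)$ times $1+O(\eta_n)$. The first bound in \eqref{test} then applies, because $|x\tau'(x)|\leq1$.

Condition (C2) for either $\nu_n$ or $\widehat\nu_n$ forces $(E_n)$ to be bounded. In that case $\int\phi\,\dd\nu_n-\int\phi\,\dd\widehat\nu_n\to0$ for all $\phi\in\mathcal T$. So (C1) and (C2) hold for $\nu_n$ if and only if they hold for $\widehat\nu_n$, with the same $\nu$ and $\Sigma$. \qed

\section{Consequences of Theorems \ref{main} and \ref{mono}}\label{cons}

We start with an analogue of Kolmogorov's uniform limit theorem \cite{Kol}. It assumes neither convergence nor tightness.

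\begin{cor}\label{unif}
Let $d=1$. Under the assumptions of Theorem \ref{main}, the L\'evy distance from the law of $Y(f_n)$ to the class of infinitely divisible laws tends to $0$. If $Q(Y(f_n))\to0$, the same is true for the uniform distance between distribution functions.
\end{cor}
\begin{proof}
Suppose that $Q(Y(f_n))\to0$, and fix $\delta\in(0,1)$. Let $r_n$ be the least of the numbers $1,2,4,\ldots$ with $Q(Y(f_n)/r_n)\geq\delta$. For large $n$ we have $r_n\geq2$, so $Y(f_n)/r_n$ falls into any interval of length $1$ with probability less than $\delta$. Theorem \ref{main} applies to $(f_n/r_n)$, and by (b) its sequence $(D_n)$ is bounded. By (a), the law of $Y(f_n)/r_n$ is within $o(1)$ of an infinitely divisible law in the L\'evy distance, hence within $\delta+o(1)$ in the uniform distance. The uniform distance is scale invariant, which proves the second claim.

For the first claim, pass to subsequences along which $D_n$ is bounded or tends to infinity. Use (a) in the former case, and (b) with the second claim in the latter.
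\end{proof}

With finite variances the centering can be computed from the mean, and Lindeberg's theorem holds without any regularity of the response.

\begin{cor}\label{lind}
Assume (A1) or (A2), and $\me\xi^2<\infty$. Suppose that $\sup_s\me|f_n(s)|^2\to0$, that $\int_0^\infty\me|f_n(s)|^2\dd s$ is bounded, and that
$$\int_0^\infty\me|f_n(s)|^21_{\{|f_n(s)|>\varepsilon\}}\,\dd s\to0\qquad\text{for all }\varepsilon>0.$$
Then the Prokhorov distance between $Y(f_n)$ and the normal law with the same mean and covariance tends to $0$.

In particular, assume (A2) and $\me\xi^2<\infty$, and let $h$ be any locally bounded measurable function with $\sup_{[0,t]}h^2=o(\int_0^th^2)$, not a.e.\ zero. Then $(X(t)-\me X(t))/\sqrt{{\rm Var}\,X(t)}$ converges in distribution to the standard normal law.
\end{cor}
\begin{proof}
Put $m_n:=U(\me f_n)$, so that $\me g_n(s)=0$. The difference $g_n-f_n$ is obtained by integrating shifts of $\me f_n$ against a measure of norm at most $C_0(1+\xi)$; see Lemma \ref{dec}. Hence
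$$\|g_n-f_n\|\leq C_0(1+\xi)\|\me f_n\|,\qquad\int|g_n-f_n|^2\leq C_0^2(1+\xi)^2\int|\me f_n|^2.$$
It follows that $(g_n)$ satisfies the three conditions imposed on $(f_n)$. Since $|\tau(x)-x|\leq|x|^3\wedge|x|$, the array $(g_n)$ is balanced. Condition (C1) holds with $\nu=0$, and $\int\tau\tau^\top\dd\nu_n=\mu^{-1}\int\me g_ng_n^\top+o(1)$. The summands of $Y(g_n)$ are martingale differences. So $Y(f_n)$ has mean $m_n(0)$ and covariance $U(\me g_ng_n^\top)(0)$, which is $\mu^{-1}\int\me g_ng_n^\top+o(1)$ by Lemma \ref{key}. Now apply Theorem \ref{main}(c) along subsequences.

For the second part let $t_n\to\infty$ and $f_n(s)=h(t_n-s)1_{[0,t_n]}(s)/(\int_0^{t_n}h^2)^{1/2}$. We need $\liminf\int_0^\infty\me g_n^2>0$. Define $g_n$ on all of $\mr$ by $g_n(s)=\int f_n(s+y)K_\xi(\dd y)$, where $K_x:=\delta_0+\delta_x\ast U-U$. Let $\chi$ be the characteristic function of $\xi$. Since $K_x\ast(\delta_0-F)=\delta_x-F$, the Fourier transform of $K_\xi$ has mean square modulus $(1-|\chi|^2)/|1-\chi|^2$. This is bounded away from $0$, because it tends to ${\rm Var}\,\xi/\mu^2>0$ at the origin and $F$ is spread out. By Plancherel's theorem, $\int_\mr\me g_n^2$ is bounded away from $0$. For any $L>0$, the $L^2(-\infty,0)$-norm of $g_n$ is at most $\|K_\xi\|\sqrt L\|f_n\|+|K_\xi|((L,\infty))$. Hence $\int_{-\infty}^0\me g_n^2\to0$.
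\end{proof}

The next result concerns the first question in the Introduction.

\begin{cor}\label{dep}
Let the array $(f_n',f_n'')$ satisfy the assumptions of Theorem \ref{main}. Suppose that $Y(f_n')-b_n'$ has a Gaussian limit and that $Y(f_n'')-b_n''$ has a limit without Gaussian component. Then the two converge jointly, and the limits are independent.
\end{cor}
\begin{proof}
The pairs are tight, and by Theorem \ref{main}(c) every limit point has the form \eqref{LK}. Its first marginal is Gaussian, so $\nu$ is concentrated on the second coordinate subspace. The second diagonal block of $\Sigma$ vanishes, and hence so do the off-diagonal blocks. The characteristic function therefore factorizes.
\end{proof}

In \cite{IMM1}, $X$ is split into the shot noises with responses $H-\me H$ and $\me H$. The first has a Gaussian limit and the second an $\alpha$-stable one. When the two are of the same order, Theorem 2.4 of that paper assumes that $H$ and $\xi$ are independent. Its regular variation hypotheses make both arrays infinitesimal. So Corollary \ref{dep} removes the independence assumption for $\alpha\in(1,2)$ and every lattice or spread-out step law. If $\me\xi^2<\infty$, joint asymptotic normality is supplied by Corollary \ref{lind}, but the two parts need not decouple. For $H\equiv\xi$ on $[0,\infty)$ they cancel, since $X(t)-t$ is then tight.

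We turn to the third question. No regular variation of $h$ is assumed, so the critical indices are included.

\begin{cor}\label{crit}
Let $h$ be measurable, locally bounded and eventually monotone, with $h=0$ on $(-\infty,0)$.

\noindent (a) Let $\sigma^2:={\rm Var}\,\xi\in(0,\infty)$, $a_n\to\infty$ and $\max_i|h(t_{n,i})|=o(a_n)$. The vectors
$$a_n^{-1}\Big(X(t_{n,i})-\mu^{-1}\int_0^{t_{n,i}}h(y)\,\dd y\Big)_{i\leq d}$$
converge in distribution if and only if the finite limits
$$\Sigma_{ij}:=\lim_{n\to\infty}\frac{\sigma^2}{\mu^3a_n^2}\int_0^\infty h(t_{n,i}-s)h(t_{n,j}-s)\,\dd s$$
exist. The limit law is centered normal with covariance $\Sigma$.

\noindent (b) Let $\mmp\{\xi>x\}$ vary regularly with index $-\alpha$, where $\alpha\in(1,2)$, and let $h$ be eventually positive. Suppose that $a(t)\to\infty$, $h(t)=o(a(t))$ and
$$\mu^{-1}\int_0^t\mmp\{\xi h(y)>\mu a(t)\}\,\dd y\to1.$$
Then $(X(t)-\mu^{-1}\int_0^th(y)\,\dd y)/a(t)$ converges in distribution to the stable law with characteristic function
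$$z\mapsto\exp\big\{-|z|^\alpha\Gamma(1-\alpha)\big(\cos(\pi\alpha/2)+{\rm i}\sin(\pi\alpha/2)\,{\rm sgn}\,z\big)\big\}.$$
\end{cor}
\begin{proof}
A bounded change of $h$ on a bounded interval alters $X(t)$ by a tight family of variables and does not affect the hypotheses. So we may take $h$ monotone on $[0,\infty)$, and positive in (b), and apply Theorem \ref{mono}. With $z_v:=v-\Lambda(v)\xi$, the definition of $\Lambda$ gives
\begin{equation}\label{Lam}
\mu\Lambda(v)-v=\me[\tau(z_v)-z_v].
\end{equation}

(a) Here $\widehat D_n$ is of the order of $\int|f_n|^2$, so either statement forces this integral to be bounded. Then (C1) holds with $\nu=0$, and $\int\tau\tau^\top\dd\widehat\nu_n=\sigma^2\mu^{-3}\int f_nf_n^\top+o(1)$. By \eqref{Lam}, $\Lambda(v)=v/\mu+o(v^2)$, so (C3) holds with $c=0$.

(b) Put $q(v):=\mmp\{\xi>\mu/v\}$. Let $\nu$ be the measure on $(-\infty,0)$ with $\nu((-\infty,-x))=x^{-\alpha}$. By Karamata's theorem, as $v\downarrow0$, the measures $\mmp\{(1-\xi/\mu)v\in\cdot\}/q(v)$ satisfy (C1) and (C2) with this $\nu$ and $\Sigma=0$. By the same theorem, the right-hand side of \eqref{Lam} divided by $q(v)$ tends to $c:=\int(\tau(x)-x)\nu(\dd x)$. Now put $v=h(y)/a(t)$, which tends to $0$ uniformly in $y\leq t$, and integrate against $\mu^{-1}\dd y$. This gives (C1)--(C3). The exponent in \eqref{LK} becomes
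$$\int(e^{{\rm i}zx}-1-{\rm i}zx)\nu(\dd x)=-\Gamma(1-\alpha)({\rm i}z)^\alpha.\qedhere$$
\end{proof}

Apart from a constant factor, the condition in (a) does not involve the law of $\xi$. Hence the main theorem of \cite{IKM} holds whenever $\sigma^2<\infty$. Part (b) covers the critical index $-1/\alpha$. For example, if $\mmp\{\xi>x\}\sim x^{-\alpha}$ and $h(t)=t^{-1/\alpha}$ for $t\geq1$, then $a(t)=\mu^{-1-1/\alpha}(\log t)^{1/\alpha}$.

\section{Extension to limits without normalization and to regenerative sequences}\label{ext}

Without normalization the array is not infinitesimal, because the latest shots remain visible. The following theorem answers the second question in the Introduction. In case (A1), $t$ and $y$ are integers.

\begin{thm}\label{stat}
Let $\mu<\infty$.

\noindent (a) Assume (A1) or (A2), and let $H(t)\to0$ in probability. For every large $L_0$ there is a unique locally bounded measurable $M$, vanishing on $(-\infty,L_0)$, such that
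$$G(y):=H(y)+M(y-\xi)-M(y)$$
satisfies $\me\tau(G(y))=0$ for $y\geq L_0$. There is a function $b$ for which $X(t)-b(t)$ converges in distribution if and only if
$$\int_0^\infty\me(G(y)^2\wedge1)\,\dd y<\infty.$$
One may then take $b=M$.

\noindent (b) Let $F$ be any nonlattice law, and let $h$ be c\`adl\`ag and eventually nonincreasing with limit $0$. There is a function $b$ for which $X(t)-b(t)$ converges in distribution if and only if
$$\int_0^\infty\me\big((\xi h(y))^2\wedge1\big)\,\dd y<\infty.$$
One may then take $b(t)=\int_0^t\Lambda(h(y))\,\dd y$.
\end{thm}

The condition in (b) reads $\int^\infty h^2<\infty$ if $\me\xi^2<\infty$. If $\mmp\{\xi>x\}\sim x^{-\alpha}\ell(x)$ with $\alpha\in(1,2)$ and $\ell$ slowly varying, it reads $\int^\infty h^\alpha\ell(1/h)<\infty$. So these integrability conditions from Theorem 2.4 in \cite{IMM} are exact, and the assumptions on $h''$ made there are not needed.

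\begin{proof}
We use the following consequence of the completeness of the Prokhorov metric. Suppose that, for each $L$, a process is written as $A(t,L)+B(t,L)$, where $B(t,L)$ converges in distribution as $t\to\infty$. Suppose also that $A(t_n,L_n)\to0$ in probability whenever $t_n\geq L_n\to\infty$. Then the process converges in distribution.

(a) Choose $L_0$ with $\me(|H(y)|\wedge1)\leq\varepsilon_0$ for $y\geq L_0$, and apply Lemma \ref{fix} to $H(t-s)1_{\{s\leq t-L_0\}}$. By uniqueness, the solution has the form $M(t-s)$ with $M$ not depending on $t$. Also $M=r\ast U$ with $\|r\|\leq4\varepsilon_0$.

We first check that $G(y)\to0$ in probability. Put $\Delta(y):=M(y-\xi)-M(y)$ and $\rho:=\limsup_{y\to\infty}|r(y)|$. The measure $\delta_\xi\ast U-U$ has norm at most $C_0(1+\xi)$. Hence $|\Delta(y)|\leq4C_0\varepsilon_0(1+\xi)$ and $\limsup_{y\to\infty}|\Delta(y)|\leq C_0(1+\xi)\rho$. By \eqref{Phi} and \eqref{lip}, for $y\geq L_0$,
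$$|r(y)|\leq|\me\tau(H(y))|+\me\big[|\Delta(y)|(1\wedge|H(y)|)\big]+\me\big[|\Delta(y)|(1\wedge|\Delta(y)|)\big].$$
The first two terms tend to $0$. Fatou's lemma and \eqref{small} now give $\rho\leq\rho/2$. So $\rho=0$, and $G(y)\to0$ in probability.

By telescoping, $X(t)-M(t)=\sum_{k\geq0}G_{k+1}(t-S_k)$, where $G_k$ is built from $(\xi_k,H_k)$. Let $A(t,L)$ be the sum of the terms with $t-S_k>L$, and $B(t,L)$ the sum of the others. Given $\gamma(t-L)$, the law of $B(t,L)$ does not depend on $t$. So $B(t,L)$ converges in distribution by Lemma \ref{over}. If $L_n\to\infty$, the array $G(t_n-s)1_{\{s<t_n-L_n\}}$ is balanced. If the integral is finite, this array has $D_n\to0$, and $A(t_n,L_n)\to0$ in probability by Theorem \ref{main}. This proves sufficiency.

Now let the integral be infinite, and let $t_n\to\infty$. Fix $R>0$. Choose $L_n\to\infty$ so slowly that $\int_{L_n+R}^{t_n}\me(G(y)^2\wedge1)\,\dd y\to\infty$. By Theorem \ref{main}(b), $Q(A(t_n,L_n+R))\to0$. The sum of the terms with $L_n<t_n-S_k\leq L_n+R$ tends to $0$ in probability, because the expected number of these terms is bounded.

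Condition on $\mathcal F_{\kappa(t_n-L_n-R)}$, which determines $A(t_n,L_n+R)$. If $\gamma(t_n-L_n-R)=z\leq R/2$, then $\gamma(t_n-L_n)$ has the conditional law of $\gamma(R-z)$. By Lemma \ref{over}, the pair $(A(t_n,L_n+R),B(t_n,L_n))$ is therefore within total variation distance $\eta(R)$ of a pair with independent components, where $\eta(R)\to0$ as $R\to\infty$ and $\eta(R)$ does not depend on $n$. Hence $\limsup_nQ(X(t_n))\leq2\eta(R)$. So $Q(X(t))\to0$, and no shift of $X(t)$ converges.

(b) Let $A(t,L)$ and $B(t,L)$ be the shot noises with responses $h1_{[L,\infty)}$ and $h1_{[0,L)}$, centered by $\int_L^t\Lambda(h)$ and $\int_0^L\Lambda(h)$. The function $h1_{[0,L)}$ is directly Riemann integrable. Since $F$ is nonlattice with finite mean, $B(t,L)$ converges in distribution by Theorem 2.1 in \cite{IMM}. If the integral is finite and $t_n\geq L_n\to\infty$, the array $h(t_n-s)1_{\{s\leq t_n-L_n\}}$ has $\widehat D_n\to0$. By Theorem \ref{mono}, $A(t_n,L_n)\to0$ in probability.

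If the integral is infinite, it remains so when $h$ is divided by a constant. Fix $L$ beyond which $h$ is monotone, and choose $a_n\to\infty$ so slowly that $\int_L^n\me((\xi h(y)/a_n)^2\wedge1)\,\dd y\to\infty$. By Theorem \ref{mono}, $Q(A(n,L)/a_n)\to0$. Since $B(n,L)$ is tight, no shift of $X(n)$ is tight.
\end{proof}

Finally, let $(Z_j)_{j\geq0}$ be a regenerative sequence which starts at a regeneration. Its cycles are independent and identically distributed, and their length $\xi$ has span $1$ and finite mean. Denote the stationary law by $p$. The basic example is an irreducible, aperiodic, positive recurrent Markov chain on a countable set, started at a fixed state.

\begin{thm}\label{reg}
Let $\varphi_{n,j}$, $0\leq j\leq n$, be measurable $\mr^d$-valued functions such that $\max_jp\{|\varphi_{n,j}|>\varepsilon\}\to0$ for every $\varepsilon>0$. Put $\varphi_{n,j}:=0$ for $j>n$. Then Theorem \ref{main} and, for $d=1$, Corollary \ref{unif} apply to
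$$\sum_{j=0}^n\varphi_{n,j}(Z_j)=Y(f_n),\qquad\text{where }f_n(s):=\sum_{0\leq j<\xi}\varphi_{n,s+j}(Z_j).$$
\end{thm}
\begin{proof}
The equality is the decomposition into cycles, and (A1) holds. Since $\mmp\{Z_j\in\cdot\,,\,j<\xi\}\leq\mu p$, for every $L\in\mn$ we have
$$\sup_s\mmp\{|f_n(s)|>L\varepsilon\}\leq\mmp\{\xi>L\}+L\mu\max_jp\{|\varphi_{n,j}|>\varepsilon\}.$$
So $(f_n)$ is infinitesimal.
\end{proof}

Thus (C1)--(C3) are necessary and sufficient for convergence of these additive functionals, with no assumption on moments or on the rate of mixing.

\section{Appendix}

Throughout, $\mu<\infty$. We use the standard bound $U([y,y+1])\leq U([0,1])$.

\subsection{Probabilistic tools}

\begin{lemma}\label{over}
The family $(\gamma(b))_{b\geq0}$ is tight. Under (A1) or (A2), the law of $\gamma(b)$ converges in total variation as $b\to\infty$.
\end{lemma}
\begin{proof}
For $b>0$ and a Borel set $B\subset[0,\infty)$,
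$$\mmp\{\gamma(b)\in B\}=\int_{[0,b)}\mmp\{\xi\in b-y+B\}\,U(\dd y).$$
Hence $\mmp\{\gamma(b)>L\}\leq U([0,1])\sum_{j\geq0}\mmp\{\xi>L+j\}$, which gives tightness. The integrand is at most $\mmp\{\xi\geq b-y\}$. Insert the decomposition of Lemma \ref{dec}. By dominated convergence, the integral tends to $\mu^{-1}\int_{(0,\infty)}\mmp\{\xi\in x+B\}\,\dd x$ uniformly in $B$.
\end{proof}

\subsection{Analytic tools}

The next lemma is classical in substance. The lattice case is in \cite{EFP}, and the other case is a form of Stone's decomposition \cite{Sto}. We include a proof of the version that we use.

\begin{lemma}\label{dec}
There is a finite signed measure $V$ on $[0,\infty)$ with total mass $1/\mu$ such that
$$U(\dd y)=V([0,y])\,\dd y\ \text{ under (A1)},\qquad U(\dd y)=V(\dd y)+V([0,y])\,\dd y\ \text{ under (A2)}.$$
In both cases $\|\delta_x\ast U-U\|\leq2\|V\|(1+x)$ for $x\geq0$, with $x$ an integer under (A1).
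\end{lemma}
\begin{proof}
Under (A1), the absolutely convergent series $\sum_j\mmp\{\xi>j\}z^j=(1-\me z^\xi)/(1-z)$ has no zeros in the closed unit disc and equals $\mu$ at $z=1$. By Wiener's lemma its reciprocal has summable coefficients. These define $V$.

Under (A2), write $F^{\ast k}=F_1+F_2$, where $F_1\neq0$ is absolutely continuous and $F_2\geq0$. Put
$$B(\dd y):=\delta_0(\dd y)-F^{\ast k}(\dd y)+\mmp\{S_k>y\}\,\dd y.$$
Its Laplace transform is $(1-\widehat F(z)^k)(1+1/z)$ for $z\neq0$ and $k\mu$ for $z=0$. It has no zeros in ${\rm Re}\,z\geq0$. The finite measure $R:=\sum_{j\geq0}F_2^{\ast j}$ is the convolution inverse of $\delta_0-F_2$. So $B\ast R$ equals $\delta_0$ plus an absolutely continuous finite measure, and its transform has no zeros in ${\rm Re}\,z\geq0$. By the Paley--Wiener theorem (Theorem 2.4.1 in \cite{GLS}), such a measure has a convolution inverse among finite signed measures on $[0,\infty)$. Hence $B$ has an inverse $B^{-1}$. Put $V:=B^{-1}\ast\sum_{j<k}F^{\ast j}$. Then $\widehat V(0)=1/\mu$ and $\widehat V(z)(1+1/z)=1/(1-\widehat F(z))=\widehat U(z)$ for $z>0$, which is the asserted formula.

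The final bound follows from $\int|V([0,y])-V([0,y-x])|\,\dd y\leq x\|V\|$.
\end{proof}

\begin{lemma}\label{key}
Assume (A1) or (A2). For every $\eta>0$ there is $C_\eta$ such that, for all $w\in\mathcal B$ and $y\geq0$,
$$\Big|Uw(y)-\mu^{-1}\int_y^\infty w(s)\,\dd s\Big|\leq\eta\int_0^\infty|w(s)|\,\dd s+C_\eta\|w\|.$$
For arbitrary $F$ the same holds with $\TV(w)$ in place of $\|w\|$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{dec}, because $V$ is finite and $V([0,z])\to1/\mu$ as $z\to\infty$.

For the second claim let $l$ be the span of $F$ if $F$ is lattice, and $l:=1$ otherwise. Put $I_j:=[jl,(j+1)l)$. By Blackwell's theorem, the numbers $U(I_j)$ are bounded and tend to $l/\mu$. Let $w_j$ be the Lebesgue mean of $w$ over $y+I_j$. Replacing $w$ with $w_j$ on each $y+I_j$ changes $Uw(y)$ by at most $\TV(w)\sup_jU(I_j)$. The remaining error is at most $\sum_j|w_j|\,|U(I_j)-l/\mu|$. To bound it, use $|w_j|\leq\TV(w)$ for the finitely many $j$ with $|U(I_j)-l/\mu|>\eta l$, and $l\sum_j|w_j|\leq\int|w|$ for the others.
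\end{proof}

\end{document}
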